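\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\title{Leaky Hurwitz numbers as counts of $k$-differentials\\ and of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

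\begin{document}
\maketitle

\begin{abstract}
In this paper, we give enumerative interpretations of leaky Hurwitz numbers. We first define the critical values of a $k$-differential by means of an auxiliary logarithmic form. In genus zero, we prove that the resulting algebraic branch map has degree equal to the leaky Hurwitz number, up to an explicit factor, and we extend this to completed cycles. In every genus, we prove that the signed number of $k$-differentials with prescribed critical values is given by the leaky tropical covers without tails. We then show that all $k$-leaky $(r+1)$-completed double Hurwitz numbers count branched covers of the sphere, and we determine exactly when they vanish.
\end{abstract}

\section{Introduction}

Hurwitz numbers count meromorphic functions on curves with prescribed zeros, poles and critical values. They are therefore degrees of branch maps. They can also be computed in the symmetric group, in the semi-infinite wedge space \cite{OP} and by tropical covers \cite{CJM}. Their description as degrees underlies the ELSV formula \cite{ELSV}.

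Cavalieri, Markwig and Ranganathan \cite{CMR} introduced the $k$-leaky double Hurwitz numbers as intersection numbers on the logarithmic pluricanonical double ramification cycle. Descendants were added in \cite{CMSa,CMSb} and completed cycles in \cite{AKL}. Hahn and Kramer \cite{HK} proved topological recursion. Wang and Yang \cite{WY} proved quasi-polynomiality, found the $N$-point functions and determined the maximal genus for $k=r=1$. Thus much of the structure of Hurwitz theory persists in the leaky case, but the counting problem has been missing. This was pointed out in \cite{CMR}, and the geometric meaning of the numbers is listed as an open question in \cite{HK}. Cavalieri, Markwig and Schmitt \cite{CMSa} proposed that they should count $k$-differentials with $n$ zeros and poles of given orders, subject to $2g-2+n$ further conditions. In genus zero, they asked whether the count of differentials with fixed residues \cite{CP,GT} can be modified to produce them. That count was extended to $k$-differentials in \cite{CGPT}. In this paper, we find such conditions and solve the resulting counting problem.

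Fix integers $k,r,s\geq1$ and $g\geq0$, and partitions $\mu,\nu$, where $\nu$ may be empty. Put $n=l(\mu)+l(\nu)$ and $x=(\mu,-\nu)\in\mathbb{Z}^n$. We always assume
\begin{equation}\label{eq:data}
|\mu|=|\nu|+ks,\qquad 2g-2+n=rs.
\end{equation}
As in \cite{WY}, $h^{k,r,\circ}_{g,\nu,\mu}$ denotes the connected $k$-leaky $(r+1)$-completed Hurwitz number. We call $a\in\C^n$ \emph{non-resonant} if $n\geq2$, $\sum a_i=0$ and no nonempty proper subsum vanishes. For such an $a$, consider a smooth curve $C$ of genus $g$ with distinct points $p_1,\dots,p_n,q_1,\dots,q_s$, a meromorphic $1$-form $\eta$ and a meromorphic function $f$ satisfying
\begin{equation}\label{eq:tuple}
\dv\eta=r\sum_jq_j-\sum_ip_i,\qquad \Res_{p_i}\eta=a_i,\qquad \dv f=\sum_ix_ip_i-k\sum_jq_j.
\end{equation}
We define the \emph{critical values} $w_1,\dots,w_s\in\C^*$ of $(C,p,q,\eta,f)$ by
\begin{equation}\label{eq:w}
f^{r+1}\eta^k=\big(w_j+O(z)\big)\Big(\frac{dz}{z}\Big)^k,
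\end{equation}
where $z$ is any local coordinate at $q_j$. For $k=0$ and $\eta=df/f$, they would be the $(r+1)$-th powers of the usual critical values of $f$.

The first main result is the following.

\begin{theorem}\label{thm:1}
Let $g=0$ and let $a$ be non-resonant. For general $w\in(\C^*)^s$, the number of isomorphism classes of tuples \eqref{eq:tuple} with critical values $w$ is
\[((r+1)!)^s\,|\Aut(\mu)|\,|\Aut(\nu)|\;h^{k,r,\circ}_{0,\nu,\mu}.\]
\end{theorem}

When $r=1$, the function $f$ is equivalent to the $k$-differential $\xi=f\eta^k$, which has divisor $\sum(x_i-k)p_i$. We say that $\xi$ has \emph{type} $x$. Its critical values are the $k$-residues of $\xi^2/\eta^k$ at the $2g-2+n$ zeros of $\eta$. So Theorem \ref{thm:1} answers the genus zero question of \cite{CMSa}.

The second main result treats every genus. The residues now determine $\eta$ only up to a holomorphic form, so we have to choose one $\eta$ on each curve. A \emph{tail} of a tropical cover is a part without legs that is cut off by a single edge. Let $H^{k}_g(x)$ be the weighted number of leaky tropical covers without tails (Definition \ref{def:H}).

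\begin{theorem}\label{thm:2}
Let $r=1$, let $a$ be non-resonant and let $w$ be general. Choose a logarithmic form $\eta$ with residues $a$ on every stable curve, depending smoothly and generically on the curve. Then the signed number of $k$-differentials of genus $g$ and type $x$ with critical values $w$ is
\[2^{2g-2+n}\,H^k_g(x).\]
For $k=1$, this equals $2^{2g-2+n}|\Aut(\mu)||\Aut(\nu)|\,h^{1,1,\circ}_{g,\nu,\mu}$.
\end{theorem}

\noindent The signed number is defined in Section \ref{sec:fibres}. It is the degree of an algebraic cycle which does not involve the choice of $\eta$. In genus one, under a non-resonance condition on $x$, there is a canonical algebraic choice and no signs are needed (Proposition \ref{prop:g1}). For $g\geq2$ we do not know such a choice. In positive genus, $H^k_g(x)$ differs from the numbers of \cite{AKL,CMR} by the contribution of the covers with tails. Some difference is unavoidable, since those numbers can be nonzero when no $k$-differential of type $x$ exists (Remark \ref{rem:tails}).

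The third main result interprets the full numbers $h^{k,r,\circ}_{g,\nu,\mu}$, without signs and for all parameters. Fix radii $R_1>\dots>R_s>0$ and $r+1$ distinct points on each circle $|z|=R_j$.

\begin{theorem}\label{thm:3}
The number $(k^r(r+1)!)^s\,h^{k,r,\circ}_{g,\nu,\mu}$ counts, with weight $1/|\Aut|$, the connected branched covers $f:(C,q_1,\dots,q_s)\to\PP^1$ with the following properties.
\begin{itemize}
\item The zeros of $f$ have orders $\mu$. The distinct points $q_j$ are poles of order $k$, and the other poles have orders $\nu$.
\item Over $\C^*$, the cover is simply branched at the $(r+1)s$ fixed points and unbranched elsewhere.
\item For each $j$, the component of $\{|f|>R_j\}$ containing $q_j$ has no ramification point over $\C^*$, and the $r+1$ ramification points over $|z|=R_j$ lie on its boundary.
\end{itemize}
\end{theorem}

Finally, we decide when these covers exist. The following theorem extends to all $g,k,r,\mu,\nu$ the non-vanishing statement of \cite[Theorem 1.3]{WY}, and the descendant-free case of the genus zero classification in \cite{CMSa}.

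\begin{theorem}\label{thm:4}
We have $h^{k,r,\circ}_{g,\nu,\mu}=0$ in the following two cases:
\begin{itemize}
\item $\nu=\emptyset$ and $k=1$;
\item $\nu=\emptyset$, $g=0$ and $k$ divides $(r+1)\mu_i$ for every $i$.
\end{itemize}
In all other cases satisfying \eqref{eq:data}, we have $h^{k,r,\circ}_{g,\nu,\mu}>0$.
\end{theorem}

The paper is organized as follows. In Section \ref{sec:prelim}, we recall tropical covers, the semi-infinite wedge formula and some facts about differentials. In Section \ref{sec:branch}, we construct the branch map and find the limits of its fibres when the critical values are pulled apart. Using this, we prove Theorems \ref{thm:1} and \ref{thm:2} in Section \ref{sec:degree}. In Section \ref{sec:covers}, we prove Theorems \ref{thm:3} and \ref{thm:4}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical leaky covers}

We recall the tropical definition from \cite{CMR,HK,WY}. It is convenient to label the ends and to record directions by signs.

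\begin{definition}\label{def:cover}
A \emph{tropical cover} of type $x$ is a connected graph $\Gamma$ without loops, with vertices $v_1,\dots,v_s$ and legs $1,\dots,n$, together with an integer $y(h)$ for each half edge or leg $h$, such that:
\begin{enumerate}
\item $y=x_i$ on the $i$-th leg;
\item an edge $e$ joining $v_i$ to $v_j$ with $i<j$ has a weight $y_e>0$, and $y$ equals $y_e$ on its half at $v_i$ and $-y_e$ on its half at $v_j$;
\item the values of $y$ at each vertex add up to $k$;
\item each vertex $v$ has valency $r+2-2g(v)$ for an integer $g(v)\geq0$.
\end{enumerate}
\end{definition}

Vertices of valency one are allowed. Automorphisms fix the vertices and legs and preserve $y$. By \eqref{eq:data}, we have $g=b_1(\Gamma)+\sum g(v)$. With $\mathcal{S}(z)=2\sinh(z/2)/z$, the connected leaky Hurwitz numbers are given by
\begin{equation}\label{eq:trop}
|\Aut(\mu)||\Aut(\nu)|\,h^{k,r,\circ}_{g,\nu,\mu}=\sum_\Gamma\frac{\prod_ey_e\prod_vm(v)}{|\Aut(\Gamma)|},\qquad m(v)=[z^{2g(v)}]\frac{\prod_{h\text{ at }v}\mathcal{S}(y(h)z)}{\mathcal{S}(z)}.
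\end{equation}
A univalent vertex has an edge or leg of weight $k$. For $r=1$ its multiplicity is $(k^2-1)/24$.

\begin{definition}\label{def:H}
Suppose $n\geq2$, and $g=0$ or $r=1$. A \emph{tail} of $\Gamma$ is a component without legs of the complement of a separating edge. We put
\[H^{k,r}_g(x)=\sum_{\Gamma\text{ without tails}}\frac{\prod_ey_e}{|\Aut(\Gamma)|},\qquad H^k_g(x)=H^{k,1}_g(x).\]
\end{definition}

A univalent vertex is a tail. So all vertices occurring in this sum have genus $0$, valency $r+2$ and multiplicity $1$.

\begin{lemma}\label{lem:compare}
If $g=0$ or $k=r=1$, then $H^{k,r}_g(x)=|\Aut(\mu)||\Aut(\nu)|\,h^{k,r,\circ}_{g,\nu,\mu}$. If $r=1$, and $k\leq2$ or $g\leq1$, then the covers without tails are exactly the trivalent covers.
\end{lemma}

\begin{proof}
Since there are no loops, a tail whose vertices all have valency at least $3$ has first Betti number at least $2$. This settles the cases $g\leq1$. Next, sum condition (3) over a tail. We find that $y>0$ on the half of the separating edge which belongs to the tail. Hence all values of $y$ at the first vertex of the tail are positive, and this vertex has valency at most $k$. For $r=1$ and $k\leq2$ it is univalent, and for $k=1$ its multiplicity is zero.
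\end{proof}

\begin{remark}\label{rem:tails}
For $r=1$, three multiplicities of a univalent vertex occur in the literature. It is $0$ in the published version of \cite{CMR}, it is $-1/24$ in the corrected version and in \cite{CMSa}, and it is $(k^2-1)/24$ in \cite{AKL,HK,WY}. The number $H^k_g(x)$ is independent of this choice.

For $g=1$, $k\geq2$ and $x=(k+1,k-1)$, the only tropical cover has a tail. The last two conventions give $-k/24$ and $k(k^2-1)/24$. However, there is no $k$-differential of this type, because an elliptic curve has no function of degree one.
\end{remark}

\subsection{Semi-infinite wedge formalism}

We use the standard operators $E_{ij}$ and $\alpha_m=\sum_lE_{l-m,l}$ on the semi-infinite wedge space \cite{OP}, where $l$ runs over $\mathbb{Z}+\frac12$. The vectors $P_\mu=\prod_i\alpha_{-\mu_i}|0\rangle$ form a basis of the charge zero subspace. Put $\mathfrak{z}(\nu)=|\Aut(\nu)|\prod\nu_i$ and
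\[\mathcal{F}=\sum_l\frac{l^2}{2}E_{l,l},\qquad \mathcal{K}=\sum_l\frac{(l+k/2)^{r+1}}{(r+1)!}E_{l+k,l}.\]
The possibly disconnected leaky Hurwitz numbers satisfy
\begin{equation}\label{eq:fock}
\mathfrak{z}(\nu)\,h^{k,r,s}_{\nu,\mu}=[P_\mu]\,\mathcal{K}^sP_\nu.
\end{equation}
This is the adjoint of the formula of \cite{AKL,HK}, in the normalization of \cite[Section 2.2]{WY}. Their generating series, with weights $\hbar^s/s!$, is the exponential of the connected one. The latter includes the terms $1/m$ for $s=0$ and $\mu=\nu=(m)$.

Let $\ch$ be the linear map on $\C[S_d]$ which sends a permutation of cycle type $\mu$ to $P_\mu$. Let $T_d$ be the sum of all transpositions in $S_d$. The classical cut-and-join formula is
\begin{equation}\label{eq:cj}
\mathcal{F}\ch(A)=\ch(T_dA),\qquad A\in\C[S_d].
\end{equation}

\subsection{Differentials with prescribed residues}\label{sec:res}

We need two facts about strata \cite{BCGGM,Sch}. First, the periods are local coordinates on a stratum of meromorphic $1$-forms. Second, each component of the space of $k$-differentials $(C,p,\xi)$ of genus $g$ and type $x$ has dimension $2g-2+n$, unless it consists of $k$-th powers of holomorphic $1$-forms. Here $\xi$ is not taken up to scale.

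The next lemma is a special case of \cite[Theorem 1.2]{GT}. We include a proof because we need the transversality.

\begin{lemma}\label{lem:vertex}
Let $b\in\C^{r+2}$ be non-resonant. There are exactly $r!$ points $(z_1,\dots,z_{r+2},q)\in\mathcal{M}_{0,r+3}$ for which $\sum b_i\,dz/(z-z_i)$ vanishes to order $r$ at $q$. The $r$ vanishing conditions are transverse at each of them.
\end{lemma}

\begin{proof}
Put $q=\infty$ and $z_{r+2}=0$. The conditions are $\sum_ib_iz_i^m=0$ for $1\leq m\leq r$, and we regard them as equations in $\PP^r$. The same equation holds for $m=0$. Suppose that the $z_i$ of a solution take at most $r+1$ distinct values. By the Vandermonde determinant, the sum of the $b_i$ belonging to each value vanishes, which contradicts non-resonance. So the $z_i$ are distinct. The Jacobian matrix $(mb_iz_i^{m-1})$ then has rank $r$, and B\'ezout's theorem gives $r!$ solutions.
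\end{proof}

Let $\cA\to\Mbar_{g,n}$ be the bundle with fibres
\[\cA_C=\big\{\eta\in H^0\big(C,\omega_C(\textstyle\sum p_i)\big):\Res_{p_i}\eta=a_i\text{ for all }i\big\}.\]
It is an affine bundle of rank $g$, modelled on the Hodge bundle. Since its base is compact and connected, the Thom isomorphism in Borel--Moore homology gives
\[\deg:H^{BM}_{2g}(\cA,\mathbb{Q})\cong H_0(\Mbar_{g,n},\mathbb{Q})=\mathbb{Q}.\]
Thus every $g$-dimensional algebraic cycle in $\cA$ has a degree, which is invariant under rational equivalence. The fibre over $(C,p)$, as a reduced closed substack, has degree $1/|\Aut(C,p)|$. For $g=0$ we have $\cA=\Mbar_{0,n}$, and $\deg$ is the usual degree of a zero-cycle.

\section{The branch map and its degeneration}\label{sec:branch}

In this section and the next, $a$ is non-resonant, and $g=0$ or $r=1$. Let $X$ be the moduli stack of tuples \eqref{eq:tuple}, with its reduced structure. The critical values define the \emph{branch map}
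\[W:X\to T=(\C^*)^s.\]

\subsection{The fibres of the branch map}\label{sec:fibres}

\begin{lemma}\label{lem:dim}
Every component of $X$ on which $W$ is dominant has dimension $s+g$.
\end{lemma}

\begin{proof}
Let $g=0$. The periods of $\eta$ are its residues, which are fixed, and $s-1$ relative periods. The scale of $f$ is one more parameter.

Let $r=1$. Then $X$ is an $S_s$-cover of an open subset of an affine bundle of rank $g$ over the space of $k$-differentials of type $x$. It remains to exclude the components on which $\xi=\omega^k$ with $\omega$ holomorphic. On these, the $1$-form $\omega^2/\eta$ has poles only at the $q_j$, and its residues are $k$-th roots of the $w_j$. These roots add up to zero, so $W$ is not dominant.
\end{proof}

The map $X\to\cA\times T$ is representable and has finite fibres. Indeed, $\eta$ determines the $q_j$ up to order, and $w_1$ then determines $f$ up to a root of unity. By Zariski's main theorem, $X$ is a dense open substack of a stack $\overline X$ which is finite over $\cA\times T$. By Lemma \ref{lem:dim}, there is a dense open set $U\subset T$ with two properties: $W$ is smooth of relative dimension $g$ over $U$, and $X_w=W^{-1}(w)$ is dense in $\overline X_w$ for $w\in U$. These fibres may be empty. We call $w$ \emph{general} if $w\in U$, and we denote by $Z_w$ the pushforward to $\cA$ of the closure of $X_w$. It is a $g$-dimensional cycle.

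For $g=0$, the number in Theorem \ref{thm:1} is $\deg Z_w$.

We now make the signed number of Theorem \ref{thm:2} precise. To remove automorphisms, take a finite cover $M\to\Mbar_{g,n}$ by a smooth projective variety which is \'etale over $\mathcal{M}_{g,n}$ \cite{BP}. Let $d$ be its degree. A smooth choice of $\eta$ means a $C^\infty$ section of the pullback of $\cA$ to $M$. Such a section has real codimension $2g$. By the transversality theorem, a generic section avoids the image of $\overline X_w\setminus X_w$ and is transverse to the map from $X_w$. It therefore gives finitely many $k$-differentials with critical values $w$, each with the sign of its Jacobian determinant. The \emph{signed number} is the sum of these signs divided by $d$. The Thom isomorphism is given by intersection with a section, so the signed number is again $\deg Z_w$.

The following lemma will discard most of the limits of the cycles $Z_w$. Let $\cB\subset\cA$ be the closed locus where $\eta$ has residue zero at some non-separating node. It is empty for $g=0$.

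\begin{lemma}\label{lem:zero}
A $g$-dimensional cycle supported in $\cB$ has degree zero.
\end{lemma}

\begin{proof}
Let $\cA'$ be the pullback of $\cA$ under the gluing map $\Mbar_{g-1,n+2}\to\Mbar_{g,n}$. Let $\cB'\subset\cA'$ be the locus where the residue at the $(n+1)$-th point vanishes. The map $\cA'\to\cA$ is finite and sends $\cB'$ onto $\cB$. So our cycle is the pushforward of a rational cycle in $\cB'$.

By a partition of unity, the pulled-back Hodge bundle has a continuous section $\omega$ with residue $1$ at the $(n+1)$-th point. The map
\[\cB'\times[0,\infty)\to\cA',\qquad(\eta,t)\mapsto\eta+t\omega\]
is a closed embedding. Hence every Borel--Moore cycle in $\cB'$ is a boundary in $\cA'$.
\end{proof}

\subsection{Limits with separated critical values}

We now degenerate the curve, using twisted differentials as in \cite{BCGGM,FP}. By an \emph{arc} we mean a punctured germ of an algebraic curve in $X$, with parameter $\lambda\to0$, along which
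\[\ord_\lambda w_1<\ord_\lambda w_2<\dots<\ord_\lambda w_s.\]
After a base change, $(C,p,q)$ extends to a family of stable curves with $n+s$ markings. For a component $v$ of the central fibre, let $\ord_v\eta$ and $\ord_vf$ be the orders of vanishing along $v$.

Consider a node $uu'=\lambda^\ell$, where $u$ and $u'$ are coordinates on the components $v$ and $v'$. Near this node, $\eta$ and $f$ have no zeros or poles for $\lambda\neq0$. Hence
\begin{equation}\label{eq:node}
\eta=\lambda^{\ord_v\eta}\,u^m\,\phi\,\frac{du}{u},\qquad f=\lambda^{\ord_vf}\,u^y\,\psi,
\end{equation}
where $m,y\in\mathbb{Z}$ and the functions $\phi,\psi$ are invertible at the node. It follows that
\begin{equation}\label{eq:jump}
\ord_{v'}\eta=\ord_v\eta+m\ell,\qquad\ord_{v'}f=\ord_vf+y\ell.
\end{equation}
We attach $(m,y)$ to the branch on $v$ and $(-m,-y)$ to the branch on $v'$. The integer $y$ is the winding number of $f$ along the vanishing cycle. The \emph{period} of the node is $\frac{1}{2\pi i}\oint\eta$ along the same cycle.

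\begin{proposition}\label{prop:limit}
Consider an arc along which $\eta$ extends to a regular section of $\omega(\sum p_i)$. Suppose that the period of each non-separating node either has a nonzero limit or vanishes identically. Then:
\begin{enumerate}
\item the central fibre has $s$ components $v_1,\dots,v_s$, all smooth and rational, and $v_j$ carries $q_j$ and $r+2$ other special points;
\item the limit of $\eta$ has a nonzero residue at every node, and a zero of order $r$ at every $q_j$;
\item the dual graph, with the legs $p_i$ and the integers $y$, is a tropical cover without tails.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q_j$ lies on $v$, then \eqref{eq:w} gives
\begin{equation}\label{eq:ordw}
\ord_\lambda w_j=(r+1)\ord_vf+k\ord_v\eta.
\end{equation}
So the number $s_v$ of points $q_j$ on $v$ is at most $1$.

Call a node \emph{live} if its period has a nonzero limit, and \emph{dead} if its period vanishes identically. The period of a separating node is, up to sign, the sum of the $a_i$ on one side. Such a node is therefore dead if one side has no $p_i$, and live otherwise. Thus every node is live or dead.

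We have $\ord_v\eta\geq0$ for all $v$, with equality if $v$ contains some $p_i$. At a live node, $m=0$ and $\ord\eta=0$ on both branches. At a dead node we have $m\neq0$, because \eqref{eq:node} with $m=0$ gives a period which is not identically zero.

We claim that there is no dead node. For $g=0$, the side of a dead node without the $p_i$ would contain a component with only one node. By stability this component would have $s_v\geq2$, which is impossible.

Now let $r=1$ and suppose that there is a dead node. By \eqref{eq:jump}, the maximum of $\ord_v\eta$ is positive. Choose $v$ attaining it, and let $g_v$ be its geometric genus. This component contains no $p_i$ and no live node. It has $n_v\geq1$ branches of nodes, and maximality gives $m\leq-1$ on each of them. Hence the restriction of $\lambda^{-\ord_v\eta}\eta$ to $v$ has $s_v$ simple zeros and $n_v$ poles of order at least $2$. So
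\[2g_v-2\leq s_v-2n_v\leq1-2n_v.\]
This forces $g_v=0$ and $n_v=1$. Then $v$ has at most two special points, contrary to stability. The claim is proved.

All nodes are live, so $\ord_v\eta=0$ for every $v$, and (2) follows. Let $n_v$ now count the points $p_i$ and the branches of nodes on $v$. The degree of the limit form gives $2g_v-2+n_v=rs_v$. Stability excludes $s_v=0$, so $s_v=1$. This proves (1) for $g=0$. For $r=1$, it remains to exclude a genus one component with $n_v=1$, and a rational component with a self-node and $n_v=3$. In both cases the residue theorem would give a zero residue at a node or at some $p_i$.

By \eqref{eq:ordw}, the number $\ord_{v_j}f$ increases strictly with $j$. By \eqref{eq:jump}, the signs of the $y$ are therefore those of Definition \ref{def:cover}. The restriction of $\lambda^{-\ord_vf}f$ to $v$ has a divisor of degree zero, which gives condition (3) of that definition. Finally, a tail would be attached at a dead node.
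\end{proof}

\section{The degree of the branch map}\label{sec:degree}

This section computes $\deg Z_w$. As for ordinary Hurwitz numbers \cite{CJM}, each tropical cover contributes the product of its edge weights.

\subsection{Smoothing the limits}

Fix a nodal curve $(C_0,p,q)$, a form $\eta_0$ with residues $a$, and integers $y$ which satisfy (1)--(3) of Proposition \ref{prop:limit}. We work on the local universal deformation of the curve, in which the node $e$ has the equation $uu'=t_e$. Let $b\in\C^g$ be the periods of $\eta$ at the edges outside a fixed spanning tree.

\begin{proposition}\label{prop:local}
The tuples $(C,p,q,\eta)$ near $(C_0,p,q,\eta_0)$ for which $\eta$ has residues $a$ and vanishes to order $r$ at each $q_j$ form a manifold with coordinates $(t,b)$. There are invertible holomorphic functions $U_e(t,b)$ with the following property. If all $t_e\neq0$, then the functions $f$ satisfying \eqref{eq:tuple}, with winding numbers $y$ and critical values $w$, correspond bijectively to the solutions $\gamma\in(\C^*)^s$ of
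\begin{equation}\label{eq:binomial}
\gamma_j^{r+1}=w_j,\qquad U_e(t,b)\,t_e^{y_e}=\frac{\gamma_j}{\gamma_i}\quad\text{for each edge $e$ from $v_i$ to $v_j$, $i<j$.}
\end{equation}
\end{proposition}

\begin{proof}
The components of $C_0$ are rational. So a logarithmic form on $C_0$ is determined by its residues at the markings and nodes, and these are subject only to the residue theorem on each component. The residues and the periods of the nodes satisfy the same relations on nearby curves. Since being an isomorphism is an open condition, they determine a unique logarithmic form there too, which varies holomorphically. In particular, $b$ is a coordinate on the fibres of $\cA$.

For $r=1$, the $t_e$ are coordinates on the deformation space of $(C_0,p)$, and the $q_j$ are the simple zeros of $\eta$. For $g=0$, Lemma \ref{lem:vertex} shows that the $rs$ vanishing conditions cut out a point transversely in the boundary stratum $\{t=0\}=(\mathcal{M}_{0,r+3})^s$. The implicit function theorem then applies. This proves the first assertion.

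Let $\theta$ be the logarithmic form with residues $x_i$ at $p_i$, residues $-k$ at $q_j$, and periods $y$ at the nodes. It exists by condition (3) of Definition \ref{def:cover}. A function $f$ has the required divisor and winding numbers if and only if $df/f=\theta$.

Cut $C$ along the vanishing cycles. The piece containing $q_j$ is a sphere with holes, on which all periods of $\theta$ lie in $2\pi i\mathbb{Z}$. So $f_j=\exp\int\theta$ is single valued on this piece, and it extends across the adjacent annuli. Choose its constant factor, holomorphically in $(t,b)$, so that $f_j^{r+1}\eta^k$ has $k$-residue $1$ at $q_j$. Then $f$ must equal $\gamma_jf_j$ on this piece, with $\gamma_j^{r+1}=w_j$.

It remains to match the pieces. Let $e$ join $v_i$ to $v_j$ with $i<j$, and let $u$ be the coordinate on the side of $v_i$. The Laurent expansion of $\theta$ gives $\theta=y_e\,du/u+dG$, where $G$ is holomorphic at the node of the total space. Therefore
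\[f_i=A\,u^{y_e}e^G,\qquad f_j=A'\,(u')^{-y_e}e^G=A'\,t_e^{-y_e}u^{y_e}e^G,\]
where $A$ and $A'$ are invertible functions of $(t,b)$. The equation $\gamma_if_i=\gamma_jf_j$ is thus \eqref{eq:binomial} with $U_e=A/A'$.
\end{proof}

\subsection{Proof of the degree formula}

Theorems \ref{thm:1} and \ref{thm:2} follow from Section \ref{sec:fibres}, Lemma \ref{lem:compare} and the next theorem.

\begin{theorem}\label{thm:degree}
Let $g=0$ or $r=1$. For general $w$, we have $\deg Z_w=((r+1)!)^s\,H^{k,r}_g(x)$.
\end{theorem}

\begin{proof}
Put $w(\varepsilon)=(\varepsilon w_1,\varepsilon^2w_2,\dots,\varepsilon^sw_s)$. This point is general for all but finitely many $\varepsilon\in\C^*$. Let $X'$ be the family of the fibres $X_{w(\varepsilon)}$ over these values of $\varepsilon$. Complete it to a stack $\overline{X'}$ which is finite over $\cA\times\C$ and contains $X'$ as a dense open substack. The pushforward of the divisor $\{\varepsilon=1\}$ to $\cA$ is $Z_w$. The pushforward of $\{\varepsilon=0\}$ is a rationally equivalent cycle $Z_0$, so it suffices to compute $\deg Z_0$.

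Every point $(C_0,p,\eta_0)$ in the support of $Z_0$ is the limit of an arc in $X'$. Suppose that this point is not in $\cB$. The stable model of $(C,p,q)$ along the arc contracts onto that of $(C,p)$. Under this contraction, $\eta$ pulls back to a regular section of $\omega(\sum p_i)$. Each non-separating node maps to a non-separating node with the same period, and that period has a nonzero limit. So Proposition \ref{prop:limit} applies.

By that proposition and Lemma \ref{lem:vertex}, there are only finitely many possibilities for $(C_0,p)$. Hence every component of $Z_0$ is either contained in $\cB$ or equal to a whole fibre $\cA_{C_0}$. The components in $\cB$ contribute nothing, by Lemma \ref{lem:zero}.

We compute the multiplicity of $\cA_{C_0}$ on an orbifold chart near a general point $\eta_0$. If the dual graph has no tails, then $\eta_0$ has nonzero residues at all nodes. A point of $X'$ near $(C_0,p,\eta_0,0)$ determines a numbering of the components of $C_0$, through the positions of the $q_j$. It also determines winding numbers $y$. These data are locally constant on $X'$. The finitely many local branches of $\overline{X'}$ over our point all contain arcs. So, by Proposition \ref{prop:limit}, the data make the dual graph a tropical cover without tails.

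Conversely, fix such data and apply Proposition \ref{prop:local}. The functions $\tilde t_e=U_e^{1/y_e}t_e$, together with $b$, are again coordinates. Equations \eqref{eq:binomial} become
\[\gamma_j^{r+1}=\varepsilon^jw_j,\qquad\tilde t_e^{\,y_e}=\gamma_j/\gamma_i.\]
For each $b$ and each small $\varepsilon\neq0$, they have exactly $(r+1)^s\prod_ey_e$ solutions. Since $i<j$, all of them tend to $t=0$ as $\varepsilon\to0$. Thus these data contribute $(r+1)^s\prod_ey_e$ to the multiplicity.

Let $g=0$. The residues at a vertex are the sums of the $a_i$ over the blocks of a partition of $\{1,\dots,n\}$, so they are non-resonant. By Lemma \ref{lem:vertex}, each tropical cover occurs for $(r!)^s$ curves $C_0$. There are no automorphisms, and the formula follows.

Let $r=1$. A trivalent graph $G$ determines a unique curve $C_0$, and $\deg\cA_{C_0}=1/|\Aut(G)|$. The group $\Aut(G)$ acts on the structures of a tropical cover on $G$. The orbits are the isomorphism classes of covers $\Gamma$, and the stabilizers are the groups $\Aut(\Gamma)$. Summing over $G$ gives $2^sH^k_g(x)$.
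\end{proof}

\subsection{An algebraic count in genus one}

Let $g=r=1$, so that $s=n$. Write a $k$-differential of type $x$ as $\xi=F\omega^k$, where $\omega$ is a holomorphic form. The form $dF/F$ depends only on $\xi$, and its residues are $x_i-k$.

\begin{proposition}\label{prop:g1}
Suppose that $a=(x_i-k)_i$ is non-resonant, and take $\eta=dF/F$. Then the number of $k$-differentials of genus one and type $x$ with given general critical values, weighted by $1/|\Aut|$, is $2^nH^k_1(x)$.
\end{proposition}

\begin{proof}
The locus $\eta=dF/F$ in $X$ has dimension $s$. We apply the degeneration in the proof of Theorem \ref{thm:degree} to its fibres, which are finite. Along an arc, $F$ is a monomial times an invertible function near each node. So $dF/F$ extends to a regular section of $\omega(\sum p_i)$, and the periods of the nodes are constant integers. Proposition \ref{prop:limit} therefore applies to every arc.

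Fix a cover without tails and an edge $e$ on its unique cycle. Let $b$ be the period at $e$. Near a limit as in Proposition \ref{prop:limit}, both $\eta$ and a generator $\omega$ of the Hodge bundle have nonzero residues at $e$. So $F=f\eta^k/\omega^k$ has winding number $y_e$ there. Since $\eta$ and $dF/F$ have the same residues at the $p_i$, they are equal if and only if $b=y_e$.

We check that this value of $b$ is allowed. Cutting two edges of the cycle isolates a tree with as many vertices as legs $p_i$. Summing condition (3) of Definition \ref{def:cover} over this tree gives $y(h)+y(h')+\sum a_i=0$, where $h,h'$ are the cut half edges. The residues of $\eta_0$ satisfy the same relation. Hence, for $b=y_e$, they equal $y$ along the whole cycle, and they are nonzero. Proposition \ref{prop:local} now gives $2^s\prod y_e$ solutions for each cover, and we sum as before.
\end{proof}

\begin{example}
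Take $k=1$, $\mu=(2,2)$ and $\nu=(1)$. Then $\xi=cF\,dz$ with $F=\wp-\wp(p_1)$, and the $q_j$ are the three half periods. The marked curve is determined by $[u_1:u_2:u_3]$, where $u_j=F(q_j)$. We find
\[w_j=\frac{c^2u_j^3}{2\prod_{i\neq j}(u_j-u_i)}.\]
Eliminating $c$ gives $\sum w_ju_j^{-2}=\sum w_ju_j^{-3}=0$. These are a conic and a cubic in the $u_j^{-1}$, which meet in $6$ points. The sign of $c$ doubles this to $12$ differentials. On the other hand, \cite[Theorem 1.3]{WY} gives $h^{1,1,\circ}_{1,(1),(2,2)}=3/4$, and $2^3\cdot2\cdot\frac34=12$.
\end{example}

\section{Leaky Hurwitz numbers via branched covers}\label{sec:covers}

In this section, all parameters satisfying \eqref{eq:data} are allowed. We first construct the covers of Theorem \ref{thm:3} from their monodromy, and then study their existence.

\subsection{Factorizations in the symmetric group}

Divide $\{1,\dots,|\mu|\}$ into consecutive blocks $B_0,B_1,\dots,B_s$ of sizes $|\nu|,k,\dots,k$. Fix a permutation $\sigma_0$ of $B_0$ with cycle type $\nu$, and a $k$-cycle $c_j$ on each $B_j$ with $j\geq1$. Put $\sigma=c_s\cdots c_1\sigma_0$.

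The factorizations below are a block version of monotone factorizations \cite{GGN}. The connection between Jucys--Murphy elements and operators on the wedge space, on which the proof rests, goes back to \cite{LT}.

\begin{proposition}\label{prop:fact}
The number $(k^{r+1}(r+1)!)^s\,\mathfrak{z}(\nu)\,h^{k,r,s}_{\nu,\mu}$ counts the families of transpositions $\tau_{j,i}$, with $1\leq j\leq s$ and $0\leq i\leq r$, such that the larger element of $\tau_{j,i}$ lies in $B_j$ and
\[(\tau_{s,r}\cdots\tau_{s,0})\cdots(\tau_{1,r}\cdots\tau_{1,0})\,\sigma\]
has cycle type $\mu$.
\end{proposition}

\begin{proof}
We have $[\mathcal{F},E_{l+k,l}]=k(l+k/2)E_{l+k,l}$. Hence
\[\ad_{\mathcal{F}}^{\,r+1}(\alpha_{-k})=k^{r+1}(r+1)!\,\mathcal{K}.\]
Let $A\in\C[S_d]$ and let $c$ be a $k$-cycle on $\{d+1,\dots,d+k\}$. Then $\alpha_{-k}\ch(A)=\ch(cA)$. The element $T_d$ commutes with $c$ and with $T_{d+k}$. So \eqref{eq:cj} gives
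\[\ad_{\mathcal{F}}^{\,r+1}(\alpha_{-k})\ch(A)=\sum_i(-1)^i\binom{r+1}{i}\ch\big(T_{d+k}^{\,r+1-i}\,c\,T_d^{\,i}A\big)=\ch\big((T_{d+k}-T_d)^{r+1}cA\big).\]
Let $J_j$ be the sum of the transpositions whose larger element lies in $B_j$. It commutes with $c_{j'}$ for $j'>j$. Applying the last formula $s$ times to $\ch(\sigma_0)=P_\nu$, we obtain
\[(k^{r+1}(r+1)!)^s\,\mathcal{K}^sP_\nu=\ch\big(J_s^{r+1}\cdots J_1^{r+1}\sigma\big).\]
The proposition now follows from \eqref{eq:fock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We first allow disconnected covers. Denote the branch points on $|z|=R_j$ by $z_{j,0},\dots,z_{j,r}$. The count is unchanged by an isotopy of $\PP^1$ which preserves all circles about $0$. So we may assume that the arguments of the $z_{j,i}$ lie in $(0,2\pi)$ and increase in lexicographic order.

Cut $\PP^1$ along the positive real axis and along the segments $[0,z_{j,i}]$. Number the sheets of a cover so that crossing the axis counterclockwise acts by $\sigma$, with $c_j$ the cycle belonging to $q_j$. There are $k^s\mathfrak{z}(\nu)$ such numberings. Crossing $[0,z_{j,i}]$ acts by a transposition $\tau_{j,i}$. The monodromy around $0$ is the product in Proposition \ref{prop:fact}.

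Let $D_j$ be the component of $\{|f|>R_j\}$ containing $q_j$. The disc $|z|>R_j$ meets the segment $[0,z_{j',i}]$ exactly when $j'<j$. Thus $D_j$ has no ramification over $\C^*$ if and only if no $\tau_{j',i}$ with $j'<j$ moves an element of $B_j$. In this case $D_j$ consists of the sheets in $B_j$. The ramification point over $z_{j,i}$ then lies on its boundary if and only if $\tau_{j,i}$ moves an element of $B_j$. Taken together for all $j$, these conditions say that the larger element of $\tau_{j,i}$ lies in $B_j$.

By the Riemann existence theorem and Proposition \ref{prop:fact}, the weighted number of covers is $(k^r(r+1)!)^sh^{k,r,s}_{\nu,\mu}$.

The ramification points over $|z|=R_j$ lie on the same connected component as $q_j$. So each component is a cover of the same kind for a subset of the circles. A component containing no $q_j$ is a map $z\mapsto z^m$, with weight $1/m$. Hence the connected and disconnected counts of covers are related by the same exponential formula as the leaky Hurwitz numbers. Taking logarithms proves the theorem.
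\end{proof}

\subsection{Non-vanishing of leaky Hurwitz numbers}

\begin{proof}[Proof of Theorem \ref{thm:4}]
For a positive integer $m$, the series $\mathcal{S}(mz)/\mathcal{S}(z)$ is the average of $\cosh(jz)$ over $j=-\frac{m-1}{2},\dots,\frac{m-1}{2}$. Its coefficients are nonnegative, and its even coefficients are positive if $m\geq2$. All even coefficients of $\mathcal{S}(mz)$ are positive. Hence $m(v)>0$ in \eqref{eq:trop}, except for a univalent vertex of weight $1$, where $m(v)=0$. We have to decide when there is a tropical cover without such a vertex. Put $\kappa=k/(r+1)$, and call the two cases of the theorem \emph{exceptional}.

If $\nu=\emptyset$, then all values of $y$ at $v_1$ are positive and add up to $k$. For $k=1$, this vertex is univalent of weight $1$. In the second exceptional case, $\Gamma$ is a tree, so all its weights are integer multiples of $\kappa$. The $r+2$ weights at $v_1$ then add up to at least $(r+2)\kappa>k$, which is impossible. This proves the vanishing.

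For non-exceptional data, we construct a cover by induction on $s$. For $s=1$, a single vertex suffices. For $s\geq2$, we specify the first or the last vertex so that the remaining data satisfy \eqref{eq:data} with $s-1$ vertices and are not exceptional.

\emph{Case 1: $l(\nu)\geq r+1$.} Let the first vertex join $r+1$ parts of $\nu$ into one part. The genus is unchanged and the new $\nu$ is not empty.

\emph{Case 2: $l(\nu)\leq r$ and $l(\mu)\leq r$.} Let the first vertex replace all of $\nu$ by $j$ parts with sum $|\nu|+k$, where $j\in\{1,2\}$ and $l(\nu)+j\equiv r\pmod2$. This is possible, with positive multiplicity, because $|\nu|+k\geq2$. The new data have at most $r+2\leq r(s-1)+2$ parts, and this number has the correct parity. So their genus is a nonnegative integer. The new $\nu$ is not empty.

\emph{Case 3: $l(\mu)\geq r+1$.} Let $L$ be the sum of the $r+1$ largest parts of $\mu$. Since $l(\mu)\leq rs+2\leq(r+1)s$, we have
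\[L\geq\frac{(r+1)|\mu|}{l(\mu)}\geq k.\]
The equality $L=k$ would force $\nu=\emptyset$, $g=0$ and $\mu_i=\kappa$ for all $i$, which is exceptional. So $L>k$. Let the last vertex produce these $r+1$ parts from a single part $L-k$. This leaves $g$ and $\nu$ unchanged.

The new data can be exceptional only if $\nu=\emptyset$, $g=0$ and all new parts are multiples of $\kappa$. In that case $l(\mu)=rs+2>r+1$, so the smallest part of $\mu$ is a multiple of $\kappa$. Thus all parts of $\mu$ are at least $\kappa$. Some part is not a multiple of $\kappa$. Since $|\mu|$ is a multiple of $\kappa$, there are at least two such parts. We then use instead $r+1$ parts which include one of these two and omit the other. Their sum exceeds $k$, and the omitted part keeps the new data non-exceptional.
\end{proof}

\begin{remark}
The branch map explains the genus zero exception. Suppose that $g=0$, $\nu=\emptyset$ and $k$ divides every $(r+1)\mu_i$. Then $f^{r+1}=\varphi^k$ for a rational function $\varphi$ which vanishes at every $p_i$. The form $\varphi\eta$ has poles only at the $q_j$, and its residues are $k$-th roots of the $w_j$. Their sum is zero, so $W$ is not dominant. By Theorems \ref{thm:1} and \ref{thm:4}, this residue relation is the only obstruction to prescribing general critical values in genus zero.
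\end{remark}

\end{document}
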